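\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bethe--Sommerfeld conjecture for rough magnetic potentials]
{The Bethe--Sommerfeld conjecture for rough magnetic potentials in dimensions two and three}
\author{Claude}
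\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a periodic Schr\"odinger operator in the plane has finitely many spectral gaps for every bounded measurable magnetic potential. In $\R^3$ the same holds for bounded magnetic potentials of class $H^{1/2}$. We also bound the number and the overlap of the bands from below. The proof compares the Floquet operators with matrices that are monotone in the quasimomentum.
\end{abstract}

\maketitle

\section{Introduction and statement of result}

Let $\Gamma\subset\R^d$, $d\ge 2$, be a lattice, and let $\T=\R^d/\Gamma$, with Lebesgue measure normalized to have mass one. We study the periodic operator
\[
H=(D+A(x))^2+V(x),\qquad D=-i\nabla,
\]
on $L^2(\R^d)$. Here $A\in L^\infty(\T,\R^d)$ and $V\in W^{-1,\infty}(\T,\R)$. The latter means that $V=V_0+\div V_1$ with $V_0,V_1$ real, bounded and periodic. The operator is defined by the closed semibounded form
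\[
\int_{\R^d}\big(|(D+A)u|^2+V_0|u|^2-V_1\cdot\nabla|u|^2\big)\,dx,\qquad u\in H^1(\R^d).
\]

Let $\Gamma^*=\{m\in\R^d: m\cdot\Gamma\subset2\pi\Z\}$, and let $\B$ be a fundamental parallelepiped of $\Gamma^*$. For $k\in\R^d$, the operator $H(k)=(D+k+A)^2+V$ on $L^2(\T)$ has eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\dots$, which are continuous and $\Gamma^*$-periodic in $k$. Their ranges are the spectral bands, and the spectrum of $H$ is the union of the bands. We set
\[
N(\lambda,k)=\#\{j:\lambda_j(k)\le\lambda\}.
\]
The Bethe--Sommerfeld conjecture, which goes back to \cite{SB}, asserts that the bands leave only finitely many gaps.

For $A=0$, the conjecture was proved in \cite{PoSk,DT} for $d=2$, in \cite{Sk} for $d=3$, in \cite{HM} for $d=4$, and in \cite{P} for smooth $V$ in all dimensions; see also \cite{Ve}. In low dimensions the electric potential need not be smooth, see \cite{K97,PS1}. The magnetic problem is harder, because the perturbation is of first order. It was solved for $d=2$ in \cite{Mo} and \cite{K04}, and for $A,V\in C^\infty$ in all dimensions in \cite{PS3}, where the band overlap at the energy $\lambda$ is bounded from below by $c\lambda^{s}$ with some $s\in\R$. These three works rely on the smoothness of $A$. We know of no earlier result for general bounded, or even continuous, magnetic potentials in any dimension.

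Here we remove all smoothness assumptions on $A$ in the plane, and reduce them to half a derivative in $L^2$ in three dimensions.

\begin{thm}\label{thm_main}
Let $d=2$ or $d=3$, let $\Gamma\subset\R^d$ be any lattice, and assume that
\[
A\in (L^\infty\cap H^{\frac{d-2}{2}})(\T,\R^d),\qquad
V\in (W^{-1,\infty}\cap H^{\frac{d-5}{4}})(\T,\R).
\]
Then there are $c,\lambda_0>0$ such that for every $\lambda\ge\lambda_0$, at least $c\lambda^{\frac{d-1}{4}}$ spectral bands of $H$ contain the whole interval
\[
\big[\lambda-c\lambda^{\frac{3-d}{4}},\,\lambda+c\lambda^{\frac{3-d}{4}}\big].
\]
In particular, the spectrum of $H$ contains a half-line and has finitely many gaps.
\end{thm}

Thus for $d=2$ all bounded measurable $A$ and $V$ are allowed. For $d=3$ one may take any bounded $V$ and, for instance, any $A$ that is H\"older continuous of order greater than $1/2$. Coulomb singularities of $V$ are allowed in both dimensions, since $(d-1)|x|^{-1}=\div(x/|x|)$. In the plane, $V$ may also contain $\delta$-interactions of bounded strength on finitely many Lipschitz graphs per cell. Indeed, such a measure is locally a derivative of a bounded function, and it lies in $H^{-3/4}$ by the trace theorem.

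The two powers of $\lambda$ in Theorem \ref{thm_main} are those obtained in \cite{PS2} for $A=0$ and smooth $V$. The Sobolev exponent $(d-2)/2$ is the one preserved by the scaling $A(x)\mapsto tA(tx)$. We do not know whether it can be lowered for $d=3$, and we make no claim for $d\ge4$.

We deduce the theorem from the following formula. For each $\ell\in\Gamma\setminus\{0\}$,
\begin{equation}\label{eq_formula}
\int_\B e^{ik\cdot\ell}N(\rho^2,k)\,dk
=w(-\ell)\int_{|\xi|\le\rho}e^{i\xi\cdot\ell}\,d\xi+o\big(\rho^{\frac{d-1}{2}}\big),\qquad\rho\to\infty,
\end{equation}
where $w$ is the averaged Aharonov--Bohm phase,
\[
w(y)=\int_\T\exp\Big(i\int_0^1y\cdot A(x+ty)\,dt\Big)dx,\qquad y\in\R^d.
\]
The use of Fourier coefficients of the counting function in this problem is due to \cite{DT}. For smooth $A$, such phases are familiar as spectral invariants, see \cite{E,ER}.

The main difficulty in \eqref{eq_formula} is that the sharp cutoff in energy involves the propagator for arbitrarily long times. We cover the sphere $|\xi|=\rho$ by $2d$ caps, and compress $H(k)$ to the frequencies near each cap. Each compression is monotone in one component of $k$, so its long time contribution disappears when that component is moved into the complex plane. The error made by compressing is controlled by one commutator in a Hilbert--Schmidt norm. No individual eigenvalues and no resonance zones have to be studied. For bounded times, we mollify the coefficients at a scale depending on $\rho$ and on the direction, and estimate the remainder in a semiclassical Sobolev space of order $-1$. Smoothing of this kind is used in the construction of complex geometric optics solutions in \cite{Sa}, and together with such norms in \cite{KU}.

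Regularity also matters in related questions about periodic operators. Bounded measurable coefficients in the principal part can produce infinitely many gaps, already in the plane \cite{AGQ}. In the problem of absolute continuity of the spectrum of $H$, the exponent $(d-2)/2$ appears in the work of Danilov through the choice of a suitable lattice vector, see \cite[Remark 3]{Da}. Lemma \ref{lem_vector} below is an $L^2$ version of that choice.

In Section \ref{sec_cutoffs} we construct frequency cutoffs that almost commute with $H(k)$. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}. The proof uses the asymptotics of a smoothed counting function, which we derive in Section \ref{sec_smooth}.

\section{Construction of almost conserved cutoffs}\label{sec_cutoffs}

From now on the hypotheses of Theorem \ref{thm_main} are in force, and $\rho$ is large. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\Gamma$, $A$, $V$, and on the vector $\ell$ once it is fixed. The symbol $o(\cdot)$ refers to $\rho\to\infty$. We write $\jb{t}=(1+|t|^2)^{1/2}$ and $e_n(x)=e^{in\cdot x}$, $n\in\Gamma^*$.

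Put $q=|A|^2+V$, which belongs to the same class as $V$. We work with
\begin{equation}\label{eq_P}
P(k)=\frac{H(k)-\rho^2}{2\rho}=p(D+k)+W(k)=P(0)+k\cdot v+\frac{k\cdot k}{2\rho},
\end{equation}
where
\[
p(\xi)=\frac{|\xi|^2-\rho^2}{2\rho},\quad
W(k)=\frac{A\cdot D+D\cdot A+q+2k\cdot A}{2\rho},\quad v=\frac{D+A}{\rho}.
\]
Since $A\in L^\infty$ and $q\in W^{-1,\infty}$,
\begin{equation}\label{eq_form}
|(W(0)u,u')|\lesssim\rho^{-1}\big(\|u\|_{H^1}\|u'\|+\|u\|\|u'\|_{H^1}\big).
\end{equation}
We use two Fourier multipliers on $\T$,
\[
S=\jb{D/\rho},\qquad\Lambda=\jb{|D|-\rho}.
\]
They satisfy $S\lesssim\Lambda$ and $S\Lambda\asymp\jb{p(D)}$. On frequencies $|n|\ge 3\rho/2$ we have $\Lambda\asymp\rho S$.

\begin{lem}\label{lem_res}
For $|k|\le\rho/10$ and $|\Im z|=1$, we have
\[
\|\Lambda(P(k)-z)^{-1}S\|+\|S(P(k)-z)^{-1}\Lambda\|\lesssim\jb{k}\jb{z}^2.
\]
The constant depends only on bounds for $A$ in $L^\infty$ and $q$ in $W^{-1,\infty}$.
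\end{lem}

\begin{proof}
By duality it suffices to estimate the first term. Let $u=(P(k)-z)^{-1}Sy$ with $\|y\|=1$, so that $|((P(k)-z)u,u)|\le\|Su\|$. The imaginary part gives $\|u\|^2\le\|Su\|$. By \eqref{eq_form},
\[
(P(k)u,u)\ge c\rho\|Su\|^2-C\rho\|u\|^2,
\]
so the real part gives $\|Su\|^2\lesssim\|Su\|+\jb z\|u\|^2$. Hence $\|Su\|\lesssim\jb z$. Now apply $S^{-1}$ to
\[
(p(D)-i)u=Sy+(z-i)u-(P(k)-p(D))u,
\]
and use $\|S^{-1}(P(k)-p(D))S^{-1}\|\lesssim\jb k$.
\end{proof}

As $\tr\Lambda^{-4}\lesssim\rho^{d-1}$, the lemma implies that
\begin{equation}\label{eq_trace}
\tr\jb{P(k)}^{-4}\lesssim\rho^{d-1}
\end{equation}
for $k\in\B$, and then for all $k$ by periodicity. Let $u_j$ be an orthonormal basis of eigenfunctions of $P(k)$, with eigenvalues $E_j$. If $|k|\le\rho/10$, then $\|\Lambda u_j\|\lesssim\jb k\jb{E_j}$. Thus, for any bounded rapidly decreasing function $\Theta$,
\begin{equation}\label{eq_moment}
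\sum_j|\Theta(E_j)|\,\|\Lambda u_j\|^2\le C_\Theta\jb k^2\rho^{d-1}.
\end{equation}

Next we estimate the matrix entries $(W(k)e_n,e_{n+m})=W_m(n+k)$, where
\[
W_m(\xi)=\frac{\widehat A_m\cdot(2\xi+m)+\widehat q_m}{2\rho}.
\]
Set
\[
\alpha_m=\jb m^{d-2}|\widehat A_m|^2+\jb m^{\frac{d-5}{2}}|\widehat q_m|^2,\qquad m\in\Gamma^*.
\]
Our Sobolev assumptions say that $\sum_m\alpha_m<\infty$. For $|\xi|\le3\rho$ we have $\rho\jb{(\xi+m)/\rho}\asymp\rho+|m|$, and therefore
\begin{equation}\label{eq_column}
\jb{(\xi+m)/\rho}^{-2}|W_m(\xi)|^2\lesssim|\widehat A_m|^2+\jb m^{-2}|\widehat q_m|^2\lesssim\jb m^{2-d}\alpha_m.
\end{equation}

\begin{lem}\label{lem_shell}
Let $k\in\R^d$, $m\in\Gamma^*\setminus\{0\}$ and $L\ge1$. Let $\sum'$ denote summation over the $\xi\in k+\Gamma^*$ with $|\xi|,|\xi+m|\le3\rho$. Then
\begin{align}
\sideset{}{'}\sum\frac{|W_m(\xi)|^2}{\jb{p(\xi)}^2\jb{p(\xi+m)}^2}
&\lesssim\Big(\frac{\rho}{|m|}\Big)^{d-1}\alpha_m,\label{eq_shell1}\\
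\sideset{}{'}\sum_{|p(\xi+m)|\le L}\frac{|W_m(\xi)|^2}{\jb{p(\xi)}^2\jb{p(\xi+m)}}
&\lesssim L^{1/2}\Big(\frac{\rho}{|m|}\Big)^{d-1}\alpha_m.\label{eq_shell2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $|m|\le6\rho$. For $j,j'\in\Z$, let $\Sigma_{jj'}$ be the part of $\sum'|W_m(\xi)|^2$ where $|p(\xi)-j|\le1$ and $|p(\xi+m)-j'|\le1$. Both estimates follow by summation from
\begin{equation}\label{eq_jj}
\Sigma_{jj'}\lesssim\jb{j-j'}^{1/2}(\rho/|m|)^{d-1}\alpha_m.
\end{equation}
Write $\eta=\xi+m/2=(\eta_1,\eta')$, where $\eta_1$ is the component along $m$. Then
\[
p(\xi+m)-p(\xi)=\frac{|m|\eta_1}{\rho},\qquad
p(\xi+m)+p(\xi)=\frac{|\eta|^2+|m|^2/4-\rho^2}{\rho}.
\]
Surround the points $\eta$ occurring in $\Sigma_{jj'}$ by disjoint balls of a fixed radius. For some real number $t$, these balls lie in
\[
\mathcal E=\Big\{|\eta|\le4\rho:\ \Big|\frac{|m|\eta_1}{\rho}-(j'-j)\Big|\le C,\ \big||\eta|^2-t\big|\le C\rho\Big\}.
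\]
Consequently,
\[
\Sigma_{jj'}\lesssim\rho^{-2}\Big(|\widehat A_m|^2\int_{\mathcal E}|\eta|^2d\eta+|\widehat q_m|^2|\mathcal E|\Big).
\]
On $\mathcal E$ the variable $\eta_1$ lies in an interval of length $O(\rho/|m|)$. For fixed $\eta_1$, the number $|\eta'|^2$ lies in an interval of length $O(\rho)$. If $d=3$, this gives $|\mathcal E|\lesssim\rho^2/|m|$, and \eqref{eq_jj} follows.

If $d=2$, it gives $|\mathcal E|\lesssim\rho^{3/2}/|m|$ and $\int_{\mathcal E}|\eta'|^2\lesssim\rho^3/|m|$. It remains to integrate $\eta_1^2$. On $\mathcal E$, both $\eta_1^2$ and $|\eta'|^2$ stay in intervals of length $O(\rho^2/|m|)$, so $\eta'$ lies in a set of measure $O(\rho|m|^{-1/2})$. For fixed $\eta'$ we have $\int|\eta_1|\,d\eta_1\lesssim\rho$. Finally,
\[
|\eta_1|\lesssim\rho\min\big(1,\jb{j-j'}/|m|\big)\le\rho\jb{j-j'}^{1/2}|m|^{-1/2}.
\]
Thus $\int_{\mathcal E}\eta_1^2\lesssim\jb{j-j'}^{1/2}\rho^3/|m|$, and \eqref{eq_jj} follows again.
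\end{proof}

Let $\omega$ run over the standard basis vectors of $\R^d$ and their negatives. Let $\Pi_\omega$ be the orthogonal projection onto the finite dimensional space
\[
\mathcal H_\omega=\operatorname{span}\{e_n:\ n\cdot\omega\ge\rho/4,\ |n|\le2\rho\}.
\]

\begin{prop}\label{prop_cutoffs}
Let $\delta>0$. For all sufficiently large $\rho$, there are operators $X_\omega=X_\omega\Pi_\omega$ of norm at most $2$, independent of $k$ and with values in the trigonometric polynomials, such that
\begin{equation}\label{eq_partition}
\Big\|\Lambda^{-1}\Big(1-\sum_\omega X_\omega X_\omega^*\Big)\Lambda^{-1}\Big\|\le C_\delta\rho^{-2}
\end{equation}
and
\begin{equation}\label{eq_comm}
\|\Lambda^{-1}[Y,X_\omega]\Pi_\omega\Lambda^{-1}\|_{\HS}\le\delta\qquad\text{for }\ Y=P(0),v_1,\dots,v_d.
\end{equation}
\end{prop}

\begin{proof}
The sets $\{\theta\in\R^d:\theta\cdot\omega>1/3,\ |\theta|<3/2\}$ cover the annulus $3/4\le|\theta|\le5/4$. Choose smooth functions $0\le\chi_\omega\le1$, compactly supported in these sets, with $\sum\chi_\omega^2=1$ on the annulus. Fix $\omega$, and write $\chi=\chi_\omega(D/\rho)$ and $\tn{Y}=\|\Lambda^{-1}Y\Pi_\omega\Lambda^{-1}\|_{\HS}$. We have
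\begin{equation}\label{eq_crude}
\tn{Y}\lesssim\rho^{\frac{d-1}{2}}\max_{|n|\le2\rho}\|\Lambda^{-1}Ye_n\|.
\end{equation}
Since
\[
\|[v_j,\chi]e_n\|^2\lesssim\rho^{-2}\sum_m|\widehat A_m|^2\min(1,|m|/\rho)^2=o(\rho^{-2}),
\]
we get $\tn{[v_j,\chi]}=o(1)$. The entry of $[P(0),\chi]$ in row $n+m$ and column $n$ is
\[
R_m(n)=W_m(n)\big(\chi_\omega(n/\rho)-\chi_\omega((n+m)/\rho)\big).
\]
By \eqref{eq_column} and \eqref{eq_crude}, the rows with $|n+m|>3\rho$ contribute at most $C\rho^{d-3}\sum_{|m|>\rho}\alpha_m=o(1)$ to $\tn{[P(0),\chi]}^2$. In the other rows $|m|\le5\rho$. By \eqref{eq_shell1}, the entries there with a given $m$ contribute at most
\begin{equation}\label{eq_onem}
C(|m|/\rho)^{3-d}\alpha_m.
\end{equation}
If $d=2$, the sum of these bounds tends to zero by dominated convergence, and $X_\omega=\chi$ satisfies \eqref{eq_comm}.

If $d=3$, we use \eqref{eq_onem} to choose $m_0$ so that the entries with $|m|>m_0$ form an operator with $\tn{\cdot}\le\delta/4$ for large $\rho$. The remaining entries are removed by a correction, as in the first step of the gauge transform method of \cite{PS3}. For $|m|\le m_0$ and $\theta=n/\rho$, $|\theta|\le2$, we have
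\[
R_m(n)=-\rho^{-1}(\widehat A_m\cdot\theta)(m\cdot\nabla\chi_\omega(\theta))+O_{m_0}(\rho^{-2}).
\]
With $\sigma>0$ to be chosen, set
\[
X_\omega=\chi+\Psi,\qquad\Psi=\frac1\rho\sum_{0<|m|\le m_0}e_m\,\psi_{\omega,m}(D/\rho),
\]
where
\[
\psi_{\omega,m}(\theta)=\frac{(\widehat A_m\cdot\theta)(m\cdot\nabla\chi_\omega(\theta))}{m\cdot\theta+i\sigma}.
\]
As $p(n+m)-p(n)=m\cdot\theta+|m|^2/(2\rho)$, the entries of $[P(0),\chi]+[p(D),\Psi]$ with $0<|m|\le m_0$ are
\[
-i\sigma\rho^{-1}\psi_{\omega,m}(\theta)+O_{m_0,\sigma}(\rho^{-2}).
\]
Comparing the sum with an integral, we find that their contribution to $\tn{\cdot}^2$ is at most
\[
\frac{C_{m_0}}{\rho^2}\sum_{0<|m|\le m_0}\ \sum_{\rho/3\le|n|\le2\rho}
\frac{\jb{|n|-\rho}^{-2}\sigma^2}{(m\cdot n/\rho)^2+\sigma^2}+o(1)\le C'_{m_0}\sigma+o(1).
\]
We fix $\sigma$ so that $C'_{m_0}\sigma\le\delta^2/16$.

Next, the coefficient of $e_{n+m+m'}$ in $[W(0),e_m\psi_{\omega,m}(D/\rho)]e_n$ equals
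\[
W_{m'}(n)\big(\psi_{\omega,m}(n/\rho)-\psi_{\omega,m}((n+m')/\rho)\big)
+\rho^{-1}(\widehat A_{m'}\cdot m)\psi_{\omega,m}(n/\rho).
\]
By \eqref{eq_column}, for $|n|\le2\rho$,
\[
\|S^{-1}[W(0),\Psi]e_n\|^2\le C_\delta\rho^{-2}\sum_{m'}\alpha_{m'}\min(1,\jb{m'}/\rho)^2=o(\rho^{-2}).
\]
Also $\|[v_j,\Psi]\|\le C_\delta\rho^{-2}$. By \eqref{eq_crude}, both commutators have $\tn{\cdot}=o(1)$. This proves \eqref{eq_comm} for $d=3$.

Finally, the functions $1-\sum_\omega\chi_\omega^2$ and $\sum_\omega\psi_{\omega,m}\chi_\omega$ vanish on the annulus, the second because $\sum_\omega\chi_\omega\nabla\chi_\omega=0$ there. When $n/\rho$ is outside the annulus, $\jb{|n|-\rho}\ge\rho/4$. Expanding $X_\omega X_\omega^*$, we obtain \eqref{eq_partition} in both dimensions.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We begin with the compressions $P_\omega(k)=\Pi_\omega P(k)\Pi_\omega$ and $v_\omega=\Pi_\omega v\Pi_\omega$, acting on $\mathcal H_\omega$. For large $\rho$ we have $\|v_\omega\|\lesssim1$ and $\omega\cdot v_\omega\ge1/5$. By \eqref{eq_P}, $P_\omega(k)$ is a polynomial in $k$. For real $k$ and $\eta$ with $|k|\le\rho/10$, it satisfies
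\begin{equation}\label{eq_mono}
\Im P_\omega(k+i\eta\omega)=\eta\,\omega\cdot(v_\omega+k/\rho),\qquad\omega\cdot(v_\omega+k/\rho)\ge1/10.
\end{equation}
Let $\K=[-\lfloor\rho/20\rfloor,\lfloor\rho/20\rfloor]^d$, and divide $\K$ into unit cubes $Q$ with centers $k_Q$. Put $\pi_\eps(E)=\eps/(E^2+\eps^2)$. The following is a weighted form of the standard spectral averaging estimate; compare \cite{CH}.

\begin{lem}\label{lem_average}
Let $Y:\mathcal H_\omega\to L^2(\T)$ be independent of $k$. Then, uniformly in $0<\eps\le1$,
\[
\int_Q\|Y\pi_\eps(P_\omega(k))^{1/2}\|_{\HS}^2\,dk\lesssim\jb{k_Q}^2\|Y\Lambda^{-1}\|_{\HS}^2.
\]
\end{lem}

\begin{proof}
Let $k\in\K$ and $u\in\mathcal H_\omega$. By \eqref{eq_mono}, the function
\[
s\mapsto-\Im\big((P_\omega(k+s\omega)+i\eps)^{-1}u,u\big)
\]
is harmonic and nonnegative on the half-disc $|s|\le2$, $\Im s\ge0$. Its value at $s=i$ is at most $10\|u\|^2$, and for real $s$ it equals $(\pi_\eps(P_\omega(k+s\omega))u,u)$. The harmonic measure of the half-disc at $i$ has a density bounded from below on $[-1,1]$. Integrating also in the other $d-1$ variables, we get
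\begin{equation}\label{eq_av}
\int_Q\|\pi_\eps(P_\omega(k))^{1/2}u\|^2dk\lesssim\|u\|^2.
\end{equation}
Now write $\Lambda u=(P_\omega(k_Q)+i)y$. Since $P_\omega(k_Q)-p(D)=O(\jb{k_Q})$ on $\mathcal H_\omega$, we have $\|y\|\lesssim\jb{k_Q}\|u\|$. For $k\in Q$,
\[
\Lambda u=P_\omega(k)y+c(k)y-(k-k_Q)\cdot v_\omega y,
\]
with a bounded scalar $c(k)$. We estimate the first term by $E^2\pi_\eps(E)\le1$, and the others by applying \eqref{eq_av} to $y$ and to the components of $v_\omega y$. This gives
\[
\int_Q\Lambda\pi_\eps(P_\omega(k))\Lambda\,dk\le C\jb{k_Q}^2
\]
as operators on $\mathcal H_\omega$, which implies the lemma.
\end{proof}

The next step is to replace the counting function by a smoothed one. Fix $\ell\in\Gamma$, possibly zero. By the Poisson summation formula, there is a Schwartz function $\varphi$ with compactly supported Fourier transform such that $\sum_{m\in\Gamma^*}\varphi(k+m)=1$. Set $g(k)=e^{ik\cdot\ell}\varphi(k)$. This function is entire, and there is $T>|\ell|$ such that
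\begin{equation}\label{eq_PW}
|g(k+i\eta\omega)|\le C_J\jb k^{-J}e^{T|\eta|/20}\qquad\text{for all }J.
\end{equation}
Choose a real even $a\in C_0^\infty(\R)$ equal to $1/(2\pi)$ on $[-T,T]$, and define
\begin{equation}\label{eq_F}
f(E)=\int e^{isE}a(s)\,ds,\qquad F(E)=\int_E^\infty f(t)\,dt.
\end{equation}
The quantity that replaces the left hand side of \eqref{eq_formula} is
\[
I_\ell(\rho)=\int_\B e^{ik\cdot\ell}\tr F(P(k))\,dk.
\]

\begin{prop}\label{prop_long}
For every $\ell\in\Gamma$,
\[
\int_\B e^{ik\cdot\ell}N(\rho^2,k)\,dk=I_\ell(\rho)+o\big(\rho^{\frac{d-1}{2}}\big).
\]
\end{prop}

\begin{proof}
Let $\Theta=1_{(-\infty,0]}-F$. This function is smooth except for a jump at $0$, and it decreases rapidly together with its derivative. By periodicity, the difference to be estimated is $\int_{\R^d}g(k)\tr\Theta(P(k))\,dk$. By \eqref{eq_trace}, we may restrict the integral to $\K$, with an error $O(\rho^{-\infty})$.

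Fix $0<\delta<1$ and take $X_\omega$ from Proposition \ref{prop_cutoffs}. By \eqref{eq_moment} and \eqref{eq_partition},
\begin{equation}\label{eq_split}
\Big|\tr\Theta(P(k))-\sum_\omega\tr\big(\Theta(P(k))X_\omega X_\omega^*\big)\Big|\le C_\delta\jb k^2\rho^{d-3},\qquad k\in\K.
\end{equation}
Fix $\omega$ and write $X=X_\omega$. Let $(u_j,E_j)$ and $(u_l',E_l')$ be orthonormal eigenbases, with eigenvalues, of $P(k)$ and $P_\omega(k)$. Put $X_{jl}=(Xu_l',u_j)$. Then
\begin{align*}
\Delta(k):={}&\tr\big(\Theta(P(k))XX^*\big)-\tr\big(\Theta(P_\omega(k))X^*X\big)\\
={}&\sum_{j,l}\big(\Theta(E_j)-\Theta(E_l')\big)|X_{jl}|^2.
\end{align*}
Since $X=X\Pi_\omega$, we also have
\begin{equation}\label{eq_intertwine}
(E_j-E_l')X_{jl}=(R(k)u_l',u_j),\qquad R(k)=\big([P(0),X]+k\cdot[v,X]\big)\Pi_\omega.
\end{equation}

For $0<\eps\le1$ put $\kappa=\pi_\eps+\pi_1$. We claim that for all real $E,E'$,
\begin{equation}\label{eq_pointwise}
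|\Theta(E)-\Theta(E')|\lesssim\kappa(E')\Big(\eps+\frac{(E-E')^2}{\eps\jb E^2}\Big).
\end{equation}
If $|E-E'|>1$, the left hand side is
\[
\lesssim\jb E^{-4}+\jb{E'}^{-4}\lesssim(E-E')^2\jb E^{-2}\jb{E'}^{-2}.
\]
Suppose that $|E-E'|\le1$. If $E$ and $E'$ lie on the same side of the jump, the left hand side is $\lesssim|E-E'|\jb{E'}^{-4}$, and we use $|t|\le\eps+t^2/\eps$. If they lie on opposite sides, then $|E|\le1$ and $|E-E'|\ge|E'|$, so the right hand side is at least $1/2$. This proves \eqref{eq_pointwise}.

It follows from \eqref{eq_intertwine}, \eqref{eq_pointwise} and Lemma \ref{lem_res} that
\[
|\Delta(k)|\lesssim\eps\|X\kappa(P_\omega(k))^{1/2}\|_{\HS}^2
+\eps^{-1}\jb k^2\|\Lambda^{-1}R(k)\kappa(P_\omega(k))^{1/2}\|_{\HS}^2.
\]
We apply Lemma \ref{lem_average} to $X$ and to each of the $d+1$ coefficients of the affine function $\Lambda^{-1}R(k)$. Using $\|X\Lambda^{-1}\|_{\HS}^2\lesssim\rho^{d-1}$ and \eqref{eq_comm}, we get
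\[
\int_Q|\Delta(k)|\,dk\lesssim\jb{k_Q}^6\big(\eps\rho^{d-1}+\eps^{-1}\delta^2\big).
\]
With $\eps=\delta\rho^{-(d-1)/2}$, this yields
\begin{equation}\label{eq_Delta}
\int_\K|g(k)\Delta(k)|\,dk\le C\delta\rho^{\frac{d-1}{2}},
\end{equation}
where $C$ is independent of $\delta$.

It remains to show that the compressions contribute nothing. For $E\ne0$,
\[
\Theta(E)=\lim_{s_0\to\infty}\int_{T\le|s|\le s_0}e^{isE}\,\frac{a(s)-1/(2\pi)}{is}\,ds,
\]
and the convergence is bounded. By \eqref{eq_mono}, $P_\omega(k)$ is strictly increasing in the direction $\omega$, so it is invertible for almost every $k\in\K$. Moreover,
\[
\|e^{isP_\omega(k+i\eta\omega)}\|\le e^{-s\eta/10},\qquad s\eta\ge0,\quad k\in\K.
\]
Let $|s|\ge T$. In the integral $\int_\K g(k)e^{isP_\omega(k)}dk$, move the contour in the variable $k\cdot\omega$ to $i\infty\operatorname{sgn}s$. By \eqref{eq_PW}, the integrand is bounded by $C_J\jb k^{-J}e^{-|s\eta|/20}$. Only two vertical half-lines remain, and on them $|k|\ge\lfloor\rho/20\rfloor$. Hence the integral has norm at most $C_J\rho^{-J}|s|^{-1}$ for every $J$. Integrating in $s$, we obtain
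\[
\Big\|\int_\K g(k)\Theta(P_\omega(k))\,dk\Big\|=O(\rho^{-\infty}).
\]
The operator $X^*X$ does not depend on $k$, and $\dim\mathcal H_\omega\lesssim\rho^d$. Therefore
\[
\int_\K g(k)\tr\big(\Theta(P_\omega(k))X^*X\big)\,dk=O(\rho^{-\infty}).
\]
Together with \eqref{eq_split} and \eqref{eq_Delta}, this proves the proposition, since $\delta$ is arbitrary.
\end{proof}

We can now derive \eqref{eq_formula}. Recall that for fixed $\ell\ne0$,
\begin{equation}\label{eq_ball}
\int_{|\xi|\le\rho}e^{i\xi\cdot\ell}d\xi
=\frac{2(2\pi\rho)^{\frac{d-1}{2}}}{|\ell|^{\frac{d+1}{2}}}\cos\Big(\rho|\ell|-\frac{(d+1)\pi}{4}\Big)+O\big(\rho^{\frac{d-3}{2}}\big).
\end{equation}
Adding a constant to $V$ amounts to changing $\rho$ by $O(1/\rho)$. By \eqref{eq_ball}, this does not affect \eqref{eq_formula}, so we may assume that $H\ge0$. Let $I^0_\ell$ denote $I_\ell$ for $A=0$, $V=0$. Proposition \ref{prop_short} in Section \ref{sec_smooth} states that
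\[
I_\ell(\rho)=w(-\ell)I^0_\ell(\rho)+o\big(\rho^{\frac{d-1}{2}}\big).
\]
Applying Proposition \ref{prop_long} to $H$ and to the free Laplacian, we obtain \eqref{eq_formula}.

The formula is useful only if the phases do not average to zero. The next step is to choose $\ell$ accordingly.

\begin{lem}\label{lem_vector}
There is $\ell\in\Gamma\setminus\{0\}$ with $|w(-\ell)|\ge1/2$ and $|w(-2\ell)|\ge1/2$.
\end{lem}

\begin{proof}
For $\ell\in\Gamma$, consider the real function
\[
\phi_\ell(x)=\int_0^1\ell\cdot A(x+t\ell)\,dt=\sum_{m\cdot\ell=0}(\ell\cdot\widehat A_m)e_m(x).
\]
Its variance $\sigma_\ell^2$ is at most $|\ell|^2\sum_{m\ne0,\,m\cdot\ell=0}|\widehat A_m|^2$. For $j\in\Z$ we have $\phi_{j\ell}=j\phi_\ell$, and so $|w(j\ell)|\ge1-j^2\sigma_\ell^2/2$. It is thus enough to find $\ell\ne0$ with $\sigma_\ell^2\le1/4$.

Using dual bases, identify $\Gamma$ and $\Gamma^*$ with $\Z^d$. This changes lengths by bounded factors and preserves the relation $m\cdot\ell=0$. For large $L$, the set $\mathcal L$ of primitive vectors $\ell$ with $|\ell|\le L$ has at least $cL^d$ elements. A primitive vector $m$ is orthogonal to at most
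\begin{equation}\label{eq_count}
2+CL^{d-1}/|m|
\end{equation}
of them. This is clear if these vectors are collinear. Otherwise $d=3$, and they span the plane $m^\perp$, in which the integer points form a lattice of covolume $|m|$. If there are $r$ of them, their convex hull can be cut into at least $r-2$ lattice triangles. Thus $(r-2)|m|/2\le\pi L^2$, which gives \eqref{eq_count}.

Put $M=(\delta L)^{1/(d-1)}$ with $0<\delta<1$. By \eqref{eq_count}, at most $C\delta L^d$ elements of $\mathcal L$ are orthogonal to a nonzero integer vector of length at most $M$. Fix $\delta$ so small that the set $\mathcal L'$ of the other elements has at least $cL^d/2$ members. If $m\ne0$ is orthogonal to an element of $\mathcal L'$, then the primitive vector parallel to $m$ is longer than $M$. Hence $|m|>M$, and $m$ is orthogonal to $O(L^{d-1}/M)$ elements of $\mathcal L'$. The mean of $\sigma_\ell^2$ over $\mathcal L'$ is therefore at most
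\[
C\frac LM\sum_{|m|>M}|\widehat A_m|^2\le\frac C\delta\sum_{|m|>M}|m|^{d-2}|\widehat A_m|^2,
\]
which tends to zero as $L\to\infty$.
\end{proof}

In the last step we use the vectors $\ell$ and $2\ell$, as in \cite{DT}. Let $\vartheta=(d+1)\pi/4$. Since $\cos\vartheta\ne0$, the periodic functions $\cos(t-\vartheta)$ and $\cos(2t-\vartheta)$ have no common zero. By \eqref{eq_formula}, \eqref{eq_ball} and Lemma \ref{lem_vector}, for every large $\rho$ one of the Fourier coefficients of $N(\rho^2,\cdot)$ at $\ell$ and $2\ell$ has modulus $\gtrsim\rho^{(d-1)/2}$.

Let $\overline N(\lambda)$ be the mean of $N(\lambda,\cdot)$ over $\B$. The function $N(\rho^2,\cdot)-\overline N(\rho^2)$ has mean zero and $L^1(\B)$ norm $\gtrsim\rho^{(d-1)/2}$. Hence, with some $c_0>0$,
\begin{equation}\label{eq_max}
\max_kN(\lambda,k)\ge\overline N(\lambda)+3c_0\lambda^{\frac{d-1}{4}}\qquad\text{for all large }\lambda.
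\end{equation}
On the other hand, \eqref{eq_trace} gives
\[
\frac{d}{d\rho}I_0(\rho)=\int_\B\tr\big(f(P(k))(1+P(k)/\rho)\big)\,dk=O(\rho^{d-1}).
\]
Let $\lambda_\pm=\lambda\pm c\lambda^{(3-d)/4}$. By Proposition \ref{prop_long} with $\ell=0$,
\[
\overline N(\lambda_+)-\overline N(\lambda_-)\le(Cc+o(1))\lambda^{\frac{d-1}{4}}.
\]
If $c\le c_0$ is small enough, this estimate and \eqref{eq_max} imply that
\[
\max_kN(\lambda_-,k)-\min_kN(\lambda_+,k)\ge c_0\lambda^{\frac{d-1}{4}}
\]
for all large $\lambda$. Whenever $\min_kN(\lambda_+,k)<j\le\max_kN(\lambda_-,k)$, the continuous function $\lambda_j(k)$ takes a value at most $\lambda_-$ and a value greater than $\lambda_+$. Its range then contains $[\lambda_-,\lambda_+]$. This proves Theorem \ref{thm_main}.

\section{Asymptotics of the smoothed counting function}\label{sec_smooth}

It remains to prove the result on $I_\ell$ used above. Its proof does not rely on Proposition \ref{prop_long} or on \eqref{eq_formula}. The main term comes from frequencies within $O(\rho^{1/2})$ of the two points $\pm\rho\ell/|\ell|$. Near these points we smooth the coefficients at the frequency $\rho^{1/2}$, and farther away at a higher frequency.

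\begin{prop}\label{prop_short}
Assume that $H\ge0$, and let $\ell\in\Gamma\setminus\{0\}$. Then
\[
I_\ell(\rho)=w(-\ell)I^0_\ell(\rho)+o\big(\rho^{\frac{d-1}{2}}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1. Localization in energy.}
Choose a real even $a_0\in C_0^\infty((-|\ell|,|\ell|))$ equal to $1/(2\pi)$ near $0$, and define $f_0,F_0$ from $a_0$ as in \eqref{eq_F}. Let
\[
h(t)=F_0(t-\rho)-F_0(t+\rho)=\int\cos(st)\,a_0(s)\frac{2\sin(s\rho)}{s}\,ds.
\]
The operator $\cos(s\sqrt H)$ enlarges supports by at most $|s|$. This is classical for smooth coefficients, and it extends to ours by mollification and strong resolvent convergence. Hence $(h(\sqrt H)u,u(\cdot\pm\ell))=0$ whenever $u$ has sufficiently small support. Apply the Floquet transform, and sum over an orthonormal basis of such functions on a period cell. The result is
\[
\int_\B e^{ik\cdot\ell}\tr h\big(\sqrt{H(k)}\big)\,dk=0.
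\]
By Taylor's formula for $|E|\le\rho^{1/2}$, and by the rapid decay of $f_0$ otherwise,
\[
h\big(\sqrt{\rho^2+2\rho E}\big)=F_0(E)+\frac{E^2f_0(E)}{2\rho}+O\big(\rho^{-2}\jb E^{-4}\big),\qquad E\ge-\rho/2.
\]
In view of \eqref{eq_trace}, we may therefore replace $F$ in $I_\ell(\rho)$, with an error $O(\rho^{d-3})$, by
\[
f_\rho(E)=F(E)-F_0(E)-\frac{E^2f_0(E)}{2\rho}=\int e^{isE}a_\rho(s)\,ds.
\]
Here $a_\rho=(a_0-a)/(is)+a_0''/(2\rho)$ is bounded in $C_0^\infty(\R)$. Since $e_{-n}P(k)e_n=P(k+n)$, computing the trace in the basis $e_n$ gives
\begin{equation}\label{eq_unfold}
I_\ell(\rho)=\int_{\R^d}e^{i\xi\cdot\ell}\Phi(\xi)\,d\xi+O(\rho^{d-3}),\qquad\Phi(\xi)=\big(f_\rho(P(\xi))1,1\big).
\end{equation}
By \eqref{eq_moment}, we have $\int\jb{|\xi|-\rho}^2|\Phi(\xi)|\,d\xi\lesssim\rho^{d-1}$. Thus
\begin{equation}\label{eq_offshell}
\int_{||\xi|-\rho|\ge\rho^{2/3}}|\Phi(\xi)|\,d\xi\lesssim\rho^{d-7/3}=o\big(\rho^{\frac{d-1}{2}}\big).
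\end{equation}

\emph{Step 2. Smoothing the coefficients.}
Let $\mu$ run over the numbers $1,2,4,\dots$ with $\mu\lesssim\rho^{1/2}$. Choose smooth functions $\zeta_\mu(\theta)\ge0$ with $|\p^\gamma\zeta_\mu|\le C_\gamma\rho^{|\gamma|/2}$, supported where
\[
\big||\theta|-1\big|\le2\rho^{-1/3},\qquad1+\rho^{1/2}\dist\big(\theta,\{\pm\ell/|\ell|\}\big)\asymp\mu.
\]
We require that $\zeta=\sum\zeta_\mu\le1$, with equality for $||\theta|-1|\le\rho^{-1/3}$.

Fix an even $\phi\in C_0^\infty(\R^d)$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball. For each $\mu$ set
\[
M=M_\mu=\rho^{1/2}\mu^{3/4},\qquad A^\sharp=\phi(D/M)A,\qquad q^\sharp=\phi(D/M)q.
\]
Then $\rho^{1/2}\le M\lesssim\rho^{7/8}$, the function $q^\sharp$ is bounded in $W^{-1,\infty}$, and
\begin{equation}\label{eq_moll}
\|\p^\gamma A^\sharp\|_{L^\infty}\le C_\gamma M^{|\gamma|},\qquad
\|\p^\gamma q^\sharp\|_{L^\infty}\le C_\gamma M^{|\gamma|+1}.
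\end{equation}
Define $W^\sharp$ and $P^\sharp$ by using $A^\sharp,q^\sharp$ in place of $A,q$, and put $W^\flat=W-W^\sharp$. The entries of $W^\flat$ are $(1-\phi(m/M))W_m$, so they vanish for $|m|\le M$. The bound \eqref{eq_form} holds for $W^\flat$, and Lemma \ref{lem_res} holds for $P^\sharp$, uniformly in $\mu$. Let $\Phi_\mu$ be the first order Taylor approximation of $\Phi$,
\[
\Phi_\mu(\xi)=\Big(1+\frac{d}{dt}\Big)\big(f_\rho(P^\sharp(\xi)+tW^\flat(\xi))1,1\big)\Big|_{t=0}.
\]
We claim that
\begin{equation}\label{eq_remainder}
\sum_\mu\int\zeta_\mu(\xi/\rho)|\Phi(\xi)-\Phi_\mu(\xi)|\,d\xi=o\big(\rho^{\frac{d-1}{2}}\big).
\end{equation}

Fix $\mu$ and $k\in\B$. Let $\Pi$ be the projection onto the span of the $e_n$ with $(n+k)/\rho\in\supp\zeta_\mu$. Then
\[
\operatorname{rank}\Pi\lesssim\rho^{d-1/3},\qquad\|\Lambda^{-1}\Pi\|_{\HS}^2\lesssim(\rho^{1/2}\mu)^{d-1}.
\]
The function $f_\rho$ is entire, and it decreases rapidly in the strip $|\Im z|\le1$, uniformly in $\rho$. We represent it by the Cauchy integral over $\Im z=\pm1$. Powers of $\jb z$ are then harmless, and we omit them from the estimates.

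With $G=(P(k)-z)^{-1}$ and $G^\sharp=(P^\sharp(k)-z)^{-1}$, the Taylor remainder of the resolvent is
\[
G-G^\sharp+G^\sharp W^\flat G^\sharp=G^\sharp W^\flat GW^\flat G^\sharp.
\]
Put $U=\jb{p(D+k)}^{1/2}\asymp(S\Lambda)^{1/2}$. Interpolation between the two bounds in Lemma \ref{lem_res} gives $\|UGU\|\lesssim1$. The sum of the moduli of the diagonal entries of $\Pi G^\sharp W^\flat GW^\flat G^\sharp\Pi$ is therefore bounded by a constant times
\[
\|U^{-1}W^\flat Y\|_{\HS}^2,\qquad Y=G^\sharp\Pi,
\]
plus the same quantity at $\bar z$. By Lemma \ref{lem_res},
\begin{equation}\label{eq_Y}
\|\Lambda Y\|\lesssim1,\qquad\|SY\|_{\HS}^2\lesssim(\rho^{1/2}\mu)^{d-1}.
\end{equation}

Write $Y=Y_1+Y_2$, where $Y_1=1_{\{|D+k|\le2\rho\}}Y$. Since $U\gtrsim S$ and $S^{-1}W^\flat S^{-1}$ is bounded,
\[
\|U^{-1}W^\flat Y_2\|_{\HS}^2\lesssim\|SY_2\|_{\HS}^2\lesssim\rho^{-2}\operatorname{rank}\Pi\lesssim\rho^{d-7/3}.
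\]
To treat $Y_1$, take $1\le L\le\rho$ and split the rows of $W^\flat$ according to whether $|p(n+k)|\le L$ or not. For the first group we use $\|\Lambda Y_1\|\lesssim1$ and \eqref{eq_shell2}. On the second group $U^2\gtrsim LS^2$. With $\tau=\sum_{|m|\ge\rho^{1/2}}\alpha_m$, which tends to zero, we get
\[
\|U^{-1}W^\flat Y_1\|_{\HS}^2\lesssim L^{1/2}(\rho/M)^{d-1}\tau+L^{-1}\|S^{-1}W^\flat Y_1\|_{\HS}^2.
\]
Using either the second bound in \eqref{eq_Y}, or the first one together with \eqref{eq_column}, we find
\[
\|S^{-1}W^\flat Y_1\|_{\HS}^2\lesssim\min\big((\rho^{1/2}\mu)^{d-1},\ \rho^{d-1}M^{2-d}\big).
\]
Fix $L_0\ge1$ and take $L=\min(\rho,L_0\mu^{5(d-1)/4})$. We use the second entry of the last minimum if $L=\rho$, and the first one otherwise. This gives
\[
\|U^{-1}W^\flat Y\|_{\HS}^2\lesssim\rho^{\frac{d-1}{2}}\mu^{-\frac{d-1}{8}}\big(L_0^{1/2}\tau+L_0^{-1}\big)+\rho^{\frac{d-2}{2}}+\rho^{d-7/3}.
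\]
Integrate in $z$ and $k$, and sum over the $O(\log\rho)$ values of $\mu$. Letting first $\rho\to\infty$ and then $L_0\to\infty$, we obtain \eqref{eq_remainder}.

\emph{Step 3. The amplitudes.}
Let $|\theta|\le2$, and let $s$ range over a fixed bounded interval. We have $P^\sharp(\rho\theta)=\rho(|\theta|^2-1)/2+Z$, where
\[
Z=\theta\cdot(D+A^\sharp)+\frac{1}{2\rho}\big(D^2+A^\sharp\cdot D+D\cdot A^\sharp+q^\sharp\big).
\]
Set $u(s)=e^{isZ}1$. By Duhamel's formula,
\[
\Phi_\mu(\rho\theta)=\int e^{i\rho s(|\theta|^2-1)/2}a_\rho(s)b_\mu(s,\theta)\,ds,
\]
where
\begin{equation}\label{eq_b}
b_\mu(s,\theta)=(u(s),1)+i\int_0^s\big(W^\flat(\rho\theta)u(t),u(t-s)\big)\,dt.
\end{equation}
We claim that, uniformly in $\mu$, $s$ and $\theta$,
\begin{equation}\label{eq_symbol}
|\p_{s,\theta}^\gamma b_\mu|\le C_\gamma M_\mu^{|\gamma|},\qquad b_\mu(s,\theta)=w(s\theta)+o(1).
\end{equation}

Let $\|y\|_{(j)}=\sum_{|\gamma|\le j}\|(D/M)^\gamma y\|$. From \eqref{eq_moll} and $M\le\rho$ we get
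\[
\|[Z,(D/M)^\gamma]y\|\le C_\gamma\|y\|_{(|\gamma|)}.
\]
As $Z$ is self-adjoint, Gronwall's inequality shows that $e^{isZ}$ is uniformly bounded in each norm $\|\cdot\|_{(j)}$. The operator $Z$ is affine in $\theta$, and
\[
\|Zy\|_{(j)}+\|(\p_\theta Z)y\|_{(j)}\le C_jM\|y\|_{(j+2)}.
\]
Repeated use of Duhamel's formula gives $\|\p^\gamma_{s,\theta}u\|_{(j)}\le C_{j,\gamma}M^{|\gamma|}$. Furthermore,
\[
W^\flat(\rho\theta)=\theta\cdot(A-A^\sharp)+W^\flat(0),\qquad
|(W^\flat(0)y,y')|\lesssim\frac M\rho\|y\|_{(1)}\|y'\|_{(1)}.
\]
The first estimate in \eqref{eq_symbol} follows.

For a real bounded periodic vector field $B$, put
\[
u_B(s,x)=\exp\Big(i\int_0^s\theta\cdot B(x+t\theta)\,dt\Big).
\]
Then $\|u_A(s)-u_B(s)\|\lesssim\|A-B\|_{L^2}$ and $(u_A(s),1)=w(s\theta)$. Approximating $A$ by trigonometric polynomials, we see in particular that $w$ is continuous. If $B$ is a trigonometric polynomial, then $D_su_B=\theta\cdot(D+B)u_B$, and so
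\[
\|(D_s-Z)u_B\|\le2\|A^\sharp-B\|_{L^2}+C_BM/\rho.
\]
Consequently,
\[
\|u(s)-u_A(s)\|\lesssim\|A-B\|_{L^2}+\|A-A^\sharp\|_{L^2}+C_BM/\rho.
\]
Since $B$ is arbitrary, $\|u(s)-u_A(s)\|=o(1)$ uniformly. As $|u_A|=1$, we also get
\[
\|(A-A^\sharp)u(s)\|\lesssim\|A-A^\sharp\|_{L^2}+\|u(s)-u_A(s)\|=o(1).
\]
Hence the integral in \eqref{eq_b} tends to zero, and \eqref{eq_symbol} is proved.

\emph{Step 4. Stationary phase.}
For $A=0$, $V=0$ we have $b_\mu=1$. Apply \eqref{eq_unfold}, \eqref{eq_offshell} and \eqref{eq_remainder} to $H$ and to the free Laplacian. We obtain
\begin{equation}\label{eq_osc}
I_\ell(\rho)-w(-\ell)I_\ell^0(\rho)=\rho^d\iint e^{i\rho\Omega(s,\theta)}b(s,\theta)\,ds\,d\theta+o\big(\rho^{\frac{d-1}{2}}\big),
\end{equation}
where
\[
\Omega=\theta\cdot\ell+\frac s2(|\theta|^2-1),\qquad
b=a_\rho(s)\sum_\mu\zeta_\mu(\theta)\big(b_\mu(s,\theta)-w(-\ell)\big).
\]
The amplitude $b$ is supported in a fixed compact set. The critical points of $\Omega$ are given by $|\theta|=1$ and $s\theta=-\ell$. There are two of them, and they are nondegenerate, since the Hessian determinant there is $-s^{d-1}$.

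Let $r(s,\theta)$ be $\rho^{1/2}$ times the distance to the critical points. On the support of $\zeta_\mu$ we have $\mu\lesssim\jb r$. By \eqref{eq_symbol},
\[
|\p^\gamma b|\le C_\gamma\big(\rho^{1/2}\jb r^{3/4}\big)^{|\gamma|}.
\]
Insert a smooth dyadic partition of unity in $r$. The region $r\asymp R\ge1$ has volume $O((R\rho^{-1/2})^{d+1})$, and there $|\nabla\Omega|\gtrsim R\rho^{-1/2}$ on $\supp b$. Each integration by parts therefore gains a factor $R^{-1/4}$. Summing over dyadic $R\ge R_0$, we see that these regions contribute $O(R_0^{-1}\rho^{(d-1)/2})$ to \eqref{eq_osc}.

For fixed $R_0$, we have $b=o(1)$ in the remaining region $r\lesssim R_0$, by \eqref{eq_symbol} and the continuity of $w$. This region thus contributes $o(\rho^{(d-1)/2})$. Letting $R_0\to\infty$, we obtain the proposition.
\end{proof}

\end{document}
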